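\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mod}{\operatorname{Mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the structure theorem\\ for the centralizer of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Wiest showed that the centralizer of a braid is built from mixed braid groups by direct and semidirect products. We give a short proof of their theorem. For a reducible braid, one formula yields both the exact sequence and its splitting, and shows that the quotient acts by permuting the factors of the kernel. The periodic and pseudo-Anosov cases are derived directly from classical Teichm\"uller theory. We also give a short proof of their sharp bound on the number of generators.
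\end{abstract}

\section{Introduction and statement of the results}\label{S:intro}

It has been known since the work of Makanin \cite{Mak} that the centralizer $Z(\beta)$ of an element $\beta$ of the braid group $B_n$ has a computable finite generating set. The structure of this group was determined some thirty years later by Gonz\'alez-Meneses and Wiest \cite{GW}. The later accounts that we know, such as \cite{GM,Ito}, quote their theorem without reproving it. The purpose of this paper is to give a simpler proof.

A \emph{mixed braid group} is the stabilizer, in a braid group, of a colouring of the base points. Nielsen--Thurston theory attaches to a reducible braid $\beta$ a \emph{tubular braid} $\widehat\beta$ and, for each of the $t$ cycles of the permutation of $\widehat\beta$, an \emph{interior braid} $\beta_{[i]}$. The definitions are recalled in section~\ref{S:red}.

\begin{theorem}[\cite{GW}]\label{T:main}
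Let $\beta\in B_n$, with $n\geq 2$.
\begin{enumerate}
\item The centralizer of a pseudo-Anosov $\beta$ is isomorphic to $\Z^2$.
\item The centralizer of a periodic $\beta$ is $B_n$, or is isomorphic to a braid group of the annulus.
\item For reducible $\beta$ there is a split exact sequence
\[
1\longrightarrow Z(\beta_{[1]})\times\cdots\times Z(\beta_{[t]})\longrightarrow Z(\beta)\longrightarrow Z_0(\widehat\beta)\longrightarrow 1,
\]
in which the subgroup $Z_0(\widehat\beta)$ of $Z(\widehat\beta)$ is isomorphic to $\Z^2$ or to a mixed braid group.
\end{enumerate}
\end{theorem}

Braid groups of the annulus are mixed braid groups, and $\Z^2\cong B_2\times B_2$. So induction on $n$ gives:

\begin{cor}[\cite{GW}]
Every centralizer in $B_n$ is obtained from mixed braid groups by finitely many direct and semidirect products.
\end{cor}

We also reprove the second theorem of \cite{GW}. Put $\nu(2k)=k(k+1)/2$ and $\nu(2k+1)=k(k+3)/2$.

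\begin{theorem}[\cite{GW}]\label{T:bound}
Every centralizer in $B_n$ has a generating set with at most $\nu(n)$ elements.
\end{theorem}

Examples of S.~J.~Lee, found independently by Ivanov and Hamidi-Tehrani, attain this bound; see \cite[\S2]{GW}.

Most of the work in \cite{GW} goes into part 3 of theorem~\ref{T:main}. There $\beta$ is conjugated to a regular form, exactness is proved, and a section is then constructed in three different ways, according to whether $\widehat\beta$ is pure, periodic or pseudo-Anosov. The last two constructions are long and need further case distinctions.

We replace all this by one observation. A braid that commutes with $\widehat\beta$ and preserves one of its cycles, of length $r$, rotates that cycle by an element of $\Z/r\Z$. \emph{This character lifts to $\Z$} (lemma~\ref{L:lift}). We can therefore unroll all the cycles into copies of $\Z$, compatibly with the action of $Z(\widehat\beta)$. In the unrolled coordinates $\beta$ is a shift, and its centralizer can be read off (theorem~\ref{T:iso}). The resulting section has the additional property that $Z_0(\widehat\beta)$ acts on the kernel just by permuting its factors.

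Several ingredients come from earlier work. The reduction along the outermost canonical curves and the group $Z_0(\widehat\beta)$ are those of \cite{GW}, and the winding number in lemma~\ref{L:lift} is a form of the crossing count used there for periodic $\widehat\beta$. Computing centralizers in wreath products by means of products along cycles goes back to Specht and Ore; see \cite{Ore,BNRW}. That method gives an extension, which need not split (remark~\ref{R:split}). Part 2 is due to Bessis, Digne and Michel \cite{BDM}, who use the Birman--Ko--Lee monoid, and it is quoted in \cite{GW}. We prove it by Teichm\"uller's uniqueness theorem, in the spirit of Maclachlan and Harvey's approach \cite{MH} to the Birman--Hilden theorem (see \cite{MW}). For part 1 we combine the standard proof of McCarthy's theorem \cite{McC} with Schur's transfer argument. No result of \cite{GW} or \cite{BDM} is assumed.

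Section~\ref{S:pre} lists the classical facts we need. Sections \ref{S:per}, \ref{S:pA} and~\ref{S:red} treat periodic, pseudo-Anosov and reducible braids, and section~\ref{S:bound} proves theorem~\ref{T:bound}.

\section{Prerequisites from Nielsen--Thurston theory}\label{S:pre}

Let $X\subset\C$ be a set of $n\geq2$ points. We write $B(X)\cong B_n$ for the group of homotopy classes of motions of $X$ in $\C$ that return to $X$. In a product the right-hand factor is performed first, so $B(X)$ acts on $X$ on the left. Changing $X$ along a motion gives an isomorphism of braid groups compatible with these actions, and we count such a change as a conjugation.

Let $\Mod(X)$ be the group of isotopy classes of orientation-preserving homeomorphisms of $(\C,X)$. Extending a motion to an isotopy of $\C$ that starts at the identity, and taking the final homeomorphism, gives an exact sequence
\[
1\longrightarrow\langle\Delta^2\rangle\longrightarrow B(X)\longrightarrow\Mod(X)\longrightarrow 1 .
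\]
Here $\Delta^2$ is the rigid rotation through $2\pi$, which is central. The group $B(X)$ is torsion-free. For these facts see \cite{Bir,FM}. A homeomorphism \emph{represents} a braid if it represents its image in $\Mod(X)$. A braid is called periodic, reducible or pseudo-Anosov if that image is.

A homeomorphism of $(\C,X)$ is a \emph{Teichm\"uller map} if it is conformal, or if it is quasiconformal with Beltrami coefficient $\kappa\,\overline q/|q|$. Here $0<\kappa<1$, and $q\,dz^2$ is a nonzero meromorphic quadratic differential on the sphere whose poles are simple and lie in $X\cup\{\infty\}$.

\begin{theorem}[Teichm\"uller; see {\cite[Chapter 5]{Hub}}]\label{T:teich}
Each element of $\Mod(X)$ contains exactly one Teichm\"uller map.
\end{theorem}

\begin{theorem}[Ker\'ekj\'art\'o, Eilenberg; see \cite{CK,GM}]\label{T:rot}
Each periodic braid is conjugate to a rigid rotation, about $0$, of a configuration that is invariant under this rotation.
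\end{theorem}

\begin{theorem}[Thurston, Bers; see \cite{Bers,FLP,FM}]\label{T:axis}
The group $\Mod(X)$ acts properly discontinuously by isometries on the Teichm\"uller space of $\C\setminus X$. A pseudo-Anosov class preserves exactly one geodesic line, and acts on it by a nontrivial translation.
\end{theorem}

\begin{theorem}[\cite{BLM,Iva}]\label{T:crs}
Each element of $\Mod(X)$ has a \emph{canonical reduction system}: a possibly empty family of disjoint essential curves, whose isotopy class is preserved by the centralizer of the element. The class induced on the unbounded complementary component, with its boundary curves regarded as punctures, is periodic or pseudo-Anosov.
\end{theorem}

\section{The periodic case}\label{S:per}

By theorem~\ref{T:rot} we may assume that the periodic braid $\beta\in B(X)$ is the rotation through $2\pi u/r$, where $r\geq1$ and $\gcd(u,r)=1$. If $r=1$, then $\beta$ is central and $Z(\beta)=B_n$.

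Suppose that $r\geq2$. Then $X$ is invariant under $R(z)=e^{2\pi\ii/r}z$. Let $\rho\in B(X)$ be the rotation through $2\pi/r$, which is represented by $R$. Since $\beta=\rho^u$ and $\Delta^2=\rho^r$, we have $Z(\beta)=Z(\rho)$.

Put $\theta(z)=z^r$ and $Y=\theta(X)\setminus\{0\}$. Let $A$ be the braid group of the annulus $\C^*$, based at $Y$. It is also the stabilizer of $0$ in $B(Y\cup\{0\})$, since a motion can be translated so as to keep one strand at the origin. Sending a motion $Y_s$ in $\C^*$ to the motion $\theta^{-1}(Y_s)\cup(X\cap\{0\})$ defines a homomorphism $\lambda\colon A\to B(X)$. It maps the full rotation $\tau\in A$ to $\rho$.

\begin{theorem}\label{T:per}
The map $\lambda$ is an isomorphism from $A$ onto $Z(\rho)=Z(\beta)$.
\end{theorem}

\begin{proof}
As $\tau$ is central, $\lambda(A)\subset Z(\rho)$. Suppose that $g$ represents $a\in A$. Then $g$ is the end of an isotopy of $(\C,0)$ that realizes the motion $a$. Lifting this isotopy, we see that $\lambda(a)$ is represented by a lift $f$ of $g$, that is, a homeomorphism with $\theta f=g\theta$. The other lifts are the maps $R^jf$, and they represent the braids $\lambda(\tau^ja)$.

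\emph{Surjectivity.} Let $\alpha\in Z(\rho)$, and let $f$ be the Teichm\"uller map representing it. Then $RfR^{-1}$ is a Teichm\"uller map in the same class, so $RfR^{-1}=f$. Hence $f$ fixes $0$ and is a lift of a homeomorphism that fixes $0$ and preserves $Y$. By the first paragraph, $f$ represents an element of $\lambda(A)$. This element differs from $\alpha$ by a power of $\Delta^2=\lambda(\tau^r)$, so $\alpha\in\lambda(A)$.

\emph{Injectivity.} Let $\lambda(a)=1$. Let $g$ be the Teichm\"uller map of $(\C,Y\cup\{0\})$ representing $a$, and let $f$ be a lift of $g$ that represents $\lambda(a)$. We claim that $f$ is a Teichm\"uller map of $(\C,X)$. This is clear if $g$ is conformal. Otherwise $g$ has a quadratic differential $q\,dz^2$, and the Beltrami coefficient of $f$ is the one given by the same $\kappa$ and the pullback $r^2z^{2r-2}q(z^r)\,dz^2$. At $0$ and $\infty$ this differential has order at least $r-2\geq0$. Its poles are therefore simple and lie in $\theta^{-1}(Y)\subset X$, which proves the claim.

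By uniqueness, $f$ is the identity, and then so is $g$. Thus $a=\tau^j$ for some $j$. Since $\rho^j=\lambda(a)=1$, we get $j=0$.
\end{proof}

This proves part 2 of theorem~\ref{T:main}.

\section{The pseudo-Anosov case}\label{S:pA}

\begin{prop}\label{P:pA}
If $\beta$ is pseudo-Anosov, then $Z(\beta)\cong\Z^2$.
\end{prop}

\begin{proof}
The subgroup $K=\langle\beta,\Delta^2\rangle\cong\Z^2$ is central in $Z(\beta)$. We first check that it has finite index. By theorem~\ref{T:axis}, $Z(\beta)$ preserves the line translated by $\beta$. Fix a point $o$ on this line. Every coset $K\alpha$ in $Z(\beta)$ contains an element sending $o$ into the compact segment $[o,\beta o]$, and only finitely many mapping classes do this. So the index $N$ is finite.

The transfer to a central subgroup of index $N$ is the map $\alpha\mapsto\alpha^N$ \cite[10.1.3]{Rob}. This map is thus a homomorphism $Z(\beta)\to K$, and it is injective because $B_n$ is torsion-free. Hence $Z(\beta)$ embeds in $\Z^2$. As it also contains $K$, it is isomorphic to $\Z^2$.
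\end{proof}

\section{The reducible case}\label{S:red}

In this section $\beta$ is any element of $B_n$, with $n\geq 2$. We allow its canonical reduction system to be empty. This covers reducible braids that are also periodic, and will be convenient in section~\ref{S:bound}.

\subsection{Tubular and interior braids}

Take the discs bounded by the outermost curves of the canonical reduction system, together with a small disc around each puncture that lies in none of them. After a conjugation, these discs are round and centred on the real axis. Let $X$ now be the set of their centres, let $m=|X|\geq2$, and let $n_x<n$ be the number of punctures in the disc at $x$.

Let $W\subset B_n$ be the stabilizer of this system of discs. By theorem~\ref{T:crs}, $Z(\beta)\subset W$. A braid $\alpha\in W$ moves the discs along tubes, which form a braid $\widehat\alpha\in B(X)$. The tube starting at $x$ contains a braid $\alpha_x\in B_{n_x}$. We use the standard description of $W$ by cabling \cite[Lemma 3.5]{LL}: the map $\alpha\mapsto(\widehat\alpha,(\alpha_x)_{x\in X})$ is a bijection from $W$ onto the set of all such data in which $\widehat\alpha$ preserves the function $x\mapsto n_x$, and
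\begin{equation}\label{E:mult}
\widehat{\alpha\alpha'}=\widehat\alpha\,\widehat{\alpha'},\qquad
(\alpha\alpha')_x=\alpha_{\widehat{\alpha'}x}\;\alpha'_x .
\end{equation}

Write $b=\widehat\beta$ for the \emph{tubular braid} of $\beta$. By theorem~\ref{T:crs} it is periodic or pseudo-Anosov. Let $\cC_1,\dots,\cC_t$ be the cycles of $b$ on $X$, with lengths $r_1,\dots,r_t$. Each $\eta\in Z(b)$ permutes the cycles, preserving their lengths, and we write $\eta\cC_i=\cC_{\eta i}$.

For $x\in\cC_i$, consider the first return braid $u_x=(\beta^{r_i})_x$. If $\alpha\in Z(\beta)$, then $\widehat\alpha\in Z(b)$, and comparing $\alpha\beta^{r_i}$ with $\beta^{r_i}\alpha$ at $x$ gives
\begin{equation}\label{E:return}
u_{\widehat\alpha x}=\alpha_x\,u_x\,\alpha_x^{-1}.
\end{equation}
In particular, taking $\alpha=\beta$, the conjugacy class of $u_x$ depends only on $i$. Choose one representative for each conjugacy class that occurs. The \emph{interior braid} $\beta_{[i]}$ is the representative belonging to $\cC_i$.

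\begin{definition}
The \emph{colour} of $\cC_i$ is $\beta_{[i]}$, braids with different numbers of strands being regarded as different. The group $Z_0(b)$ consists of the elements $\eta\in Z(b)$ that preserve colours: $\beta_{[\eta i]}=\beta_{[i]}$ for all $i$.
\end{definition}

For a braid in the regular form of \cite{GW}, these are the interior braids and the group $Z_0(\widehat\beta)$ defined there. By \eqref{E:return}, we have $\widehat\alpha\in Z_0(b)$ for every $\alpha\in Z(\beta)$.

\subsection{Unrolling the cycles}

\begin{lemma}\label{L:lift}
There are points $x_i\in\cC_i$ and integers $c(\eta,i)$, for $\eta\in Z(b)$ and $1\leq i\leq t$, such that
\begin{equation}\label{E:cocycle}
\eta x_i=b^{\,c(\eta,i)}x_{\eta i},\qquad c(\eta\eta',i)=c(\eta,\eta'i)+c(\eta',i).
\end{equation}
\end{lemma}

\begin{proof}
We treat each $Z(b)$-orbit of cycles separately. Fix a cycle $\cC_i$ in the orbit and a point $x_i\in\cC_i$. Put $r=r_i$, and let $H$ be the stabilizer of $\cC_i$ in $Z(b)$. The rule $\eta x_i=b^{\chi(\eta)}x_i$ defines a homomorphism $\chi\colon H\to\Z/r\Z$. We claim that it lifts to a homomorphism $\widetilde\chi\colon H\to\Z$.

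If $r=1$, take $\widetilde\chi=0$. If $b$ is pseudo-Anosov, then $H$ is free abelian by proposition~\ref{P:pA}, so a lift exists. Otherwise we may assume that $b=\rho^u$ as in section~\ref{S:per}, and $\cC_i$ is the fibre of $\theta$ over a point $y\in Y$. For $\eta\in H$, the strand of $\lambda^{-1}(\eta)$ starting at $y$ is a loop in $\C^*$. Its winding number $\omega(\eta)$ defines a homomorphism $H\to\Z$, and $\eta x_i=e^{2\pi\ii\,\omega(\eta)/r}x_i$. So we can take $\widetilde\chi=u'\omega$, where $uu'\equiv1\pmod r$.

Now, for each cycle $\cC_j$ in the orbit, choose $g_j\in Z(b)$ with $g_j\cC_i=\cC_j$, taking $g_i=1$. Put
\[
x_j=g_jx_i,\qquad c(\eta,j)=\widetilde\chi\bigl(g_{\eta j}^{-1}\,\eta\,g_j\bigr).
\]
Then $\eta x_j=g_{\eta j}\,b^{\,c(\eta,j)}x_i=b^{\,c(\eta,j)}x_{\eta j}$. The second identity holds because $\widetilde\chi$ is a homomorphism.
\end{proof}

Choose braids $v_i$ with $u_{x_i}v_i=v_i\beta_{[i]}$, and put
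\[
w_i(k)=(\beta^k)_{x_i}\,v_i\qquad(k\in\Z).
\]
Applying \eqref{E:mult} to $\beta\cdot\beta^k$ and to $\beta^k\cdot\beta^{r_i}$ gives
\begin{equation}\label{E:w}
w_i(k+1)=\beta_{b^kx_i}\,w_i(k),\qquad w_i(k+r_i)=w_i(k)\,\beta_{[i]}.
\end{equation}

\subsection{The semidirect product}

The group $Z_0(b)$ permutes the factors of $Z(\beta_{[1]})\times\dots\times Z(\beta_{[t]})$. Let $\Gamma$ be the corresponding semidirect product. Its elements are the pairs $(\eta,\gamma)$ with $\eta\in Z_0(b)$ and $\gamma=(\gamma_i)_i\in\prod_iZ(\beta_{[i]})$, and its multiplication is
\[
(\eta,\gamma)(\eta',\gamma')=\bigl(\eta\eta',\,(\gamma_{\eta'i}\,\gamma'_i)_i\bigr).
\]

\begin{theorem}\label{T:iso}
There is an isomorphism $\Gamma\to Z(\beta)$ that sends $(\eta,\gamma)$ to the braid $\alpha$ with $\widehat\alpha=\eta$ and
\begin{equation}\label{E:formula}
\alpha_{b^kx_i}=w_{\eta i}\bigl(k+c(\eta,i)\bigr)\;\gamma_i\;w_i(k)^{-1}\qquad(1\leq i\leq t,\ k\in\Z).
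\end{equation}
\end{theorem}

\begin{proof}
Fix $\eta\in Z_0(b)$, and abbreviate $j=\eta i$ and $c=c(\eta,i)$. For any $\alpha\in W$ with $\widehat\alpha=\eta$, define braids $\gamma_i(k)$ by
\[
\alpha_{b^kx_i}=w_j(k+c)\;\gamma_i(k)\;w_i(k)^{-1}.
\]
We have $r_j=r_i$ and $\beta_{[j]}=\beta_{[i]}$. So, by the second identity in \eqref{E:w}, these $\alpha$ correspond bijectively to the families satisfying
\begin{equation}\label{E:period}
\gamma_i(k+r_i)=\beta_{[i]}^{-1}\,\gamma_i(k)\,\beta_{[i]}.
\end{equation}
Let $x=b^kx_i$, so that $\eta x=b^{k+c}x_j$. By the first identity in \eqref{E:w},
\begin{align*}
(\alpha\beta)_x&=\alpha_{bx}\,\beta_x=w_j(k+c+1)\;\gamma_i(k+1)\;w_i(k)^{-1},\\
(\beta\alpha)_x&=\beta_{\eta x}\,\alpha_x=w_j(k+c+1)\;\gamma_i(k)\;w_i(k)^{-1}.
\end{align*}
Since $\eta$ commutes with $b$, it follows that $\alpha$ commutes with $\beta$ exactly when each $\gamma_i(k)$ is independent of $k$. For a constant family, \eqref{E:period} says that $\gamma_i\in Z(\beta_{[i]})$. Every element of $Z(\beta)$ has its tubular braid in $Z_0(b)$, so \eqref{E:formula} defines a bijection $\Gamma\to Z(\beta)$.

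Finally, let $\alpha$ and $\alpha'$ be the images of $(\eta,\gamma)$ and $(\eta',\gamma')$. Put $i'=\eta'i$ and $k'=k+c(\eta',i)$. Then
\[
(\alpha\alpha')_{b^kx_i}=\alpha_{b^{k'}x_{i'}}\,\alpha'_{b^kx_i}
=w_{\eta i'}\bigl(k'+c(\eta,i')\bigr)\;\gamma_{i'}\,\gamma'_i\;w_i(k)^{-1}.
\]
By \eqref{E:cocycle}, $k'+c(\eta,i')=k+c(\eta\eta',i)$. Thus $\alpha\alpha'$ is the image of $(\eta,\gamma)(\eta',\gamma')$.
\end{proof}

This gives the split exact sequence of theorem~\ref{T:main}. The projection is $\alpha\mapsto\widehat\alpha$, and a section is obtained by putting $\gamma=1$ in \eqref{E:formula}.

\begin{remark}\label{R:split}
The splitting is not a formal property of wreath products. In $\Z^2\rtimes\Z/2\Z$, where the generator $s$ of $\Z/2\Z$ exchanges the coordinates, the centralizer of $((1,0),s)$ is infinite cyclic and maps onto $\Z/2\Z$.

Nor is it enough in general to fill the tubes with trivial braids, as is done in the summary in \cite[\S2.1]{Ito}. Take two tubes of two strands each, with $b=\sigma_1$, and let the braids $\beta_x$ be $\sigma_1$ and $1$. Conjugating $\beta$ by the trivial filling of $b$ exchanges these two braids, so this filling does not commute with $\beta$.
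\end{remark}

\subsection{The group $Z_0(\widehat\beta)$}

The following proposition finishes the proof of theorem~\ref{T:main}.

\begin{prop}\label{P:Z0}
The group $Z_0(b)$ is isomorphic to $\Z^2$ or to a mixed braid group.
\end{prop}

\begin{proof}
If $b$ is pseudo-Anosov, then $Z_0(b)$ has finite index in $Z(b)\cong\Z^2$. If $b$ is central, its cycles are the points of $X$, and $Z_0(b)$ is the stabilizer of their colouring in $B(X)$.

Otherwise we may assume that $b=\rho^u$ as in section~\ref{S:per}. If $0\in X$, then all of $Z(b)=\lambda(A)$ fixes the cycle $\{0\}$. The other cycles are the fibres of $\theta$ over $Y$, so their colours define a colouring of $Y$. Give the point $0$ a new colour. Then $\lambda^{-1}$ identifies $Z_0(b)$ with the stabilizer of this colouring in $B(Y\cup\{0\})$.
\end{proof}

\section{An upper bound for the number of generators}\label{S:bound}

We use essentially the generators of \cite[\S6]{GW}, and shorten the count by means of two inequalities for $\nu$.

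A mixed braid group whose colour classes have sizes $k_1,\dots,k_s$ is generated by
\begin{equation}\label{E:mixed}
\sum_{j=1}^s(k_j-1)+\binom s2
\end{equation}
elements. Indeed, we may take the classes to be intervals. The group is generated by the $\sigma_p$ lying within the classes and by Artin's generators $A_{pq}$ of the pure braid group. If $p$ and $q$ are in the same class, then $A_{pq}$ is a word in those $\sigma$'s. All the $A_{pq}$ joining two given classes are conjugate by words in those $\sigma$'s, so one of them suffices for each pair of classes.

\begin{lemma}\label{L:nu}
Let $a_1,\dots,a_s$ be positive integers with sum $a$.
\begin{enumerate}
\item[(a)] We have $\sum_j\nu(a_j)+s-1\leq\nu(a)$.
\item[(b)] If at most one $a_j$ equals $1$, then $\sum_j\nu(a_j)+\binom s2\leq\nu(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric function $D(p,q)=\nu(p+q)-\nu(p)-\nu(q)$ satisfies
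\[
D(2k,2l)=kl,\qquad D(2k+1,2l)=(k+1)l,\qquad D(2k+1,2l+1)=kl+1 .
\]
Hence, for positive $p$ and $q$, we have $D(p,q)\geq1$, and $D(p,q)\geq p/2$ if $q\geq2$. The first inequality gives (a). For (b), order the terms so that $a_j\geq2$ for $j\geq2$. Then $a_1+\dots+a_{j-1}\geq2j-3$, so the integer $D(a_1+\dots+a_{j-1},a_j)$ is at least $j-1$. Now sum over $j=2,\dots,s$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:bound}]
We use induction on $n$, the case $n=1$ being trivial. By theorem~\ref{T:iso}, it is enough to take generators of $Z_0(b)$ together with at most $\nu(n_{x_i})$ generators for each $Z(\beta_{[i]})$.

If $b$ is pseudo-Anosov, then $m\geq3$. By lemma~\ref{L:nu}(a), the total is at most
\[
2+\sum_i\nu(n_{x_i})\leq m-1+\sum_{x\in X}\nu(n_x)\leq\nu(n).
\]

Now let $b$ be a rotation through $2\pi u/r$, in lowest terms. Put $\varepsilon=0$ if $r=1$, and $\varepsilon=1$ otherwise. If $r\geq2$ and there is a tube at the centre of rotation, set it aside and let $e$ be its number of strands. Otherwise put $e=0$. The remaining cycles all have length $r$. Say they have $s$ colours, and that the $j$th colour is a braid on $l_j$ strands and occurs on $k_j$ of these cycles. The numbers $a_j=rk_jl_j$ add up to $n-e$. At most one of them equals $1$, because there is only one braid on one strand.

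By the proof of proposition~\ref{P:Z0} and by \eqref{E:mixed}, the group $Z_0(b)$ is generated by $\sum_j(k_j-1)+\binom{s+\varepsilon}2$ elements. So the total is at most
\[
\nu(e)+\sum_{j=1}^s\bigl(k_j\,\nu(l_j)+k_j-1+\varepsilon\bigr)+\binom s2 .
\]
The integer $a_j$ is a sum of $k_j$ terms equal to $l_j$ and $\varepsilon$ further positive terms. By lemma~\ref{L:nu}(a), the $j$th bracket is therefore at most $\nu(a_j)$. By lemma~\ref{L:nu}(b), the total is at most $\nu(e)+\nu(n-e)\leq\nu(n)$.
\end{proof}

\end{document}
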